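# The Madelung transform through the vacuum: image, maximal Kähler domain, and Kähler orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khesin, Misiołek and Modin proved that the Madelung transform is a Kähler map on nowhere vanishing wave functions. We extend this to all wave functions whose zeros have finite order, however singular the nodal set. This is the largest open set on which the transform is injective, and its complement has infinite codimension. We also determine the image and the fibres of the transform on all smooth wave functions. Finally, we characterize the irrotational coadjoint orbits with zeros of finite order on which the Sasaki–Fisher–Rao metric is Kähler. On these orbits the Kähler property forces the circulation around vortices to be quantized.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $n$. Integrals are taken with respect to the Riemannian measure $\mu$. The Madelung transform $(\rho,\theta)\mapsto\sqrt\rho\,e^{i\theta}$ is inverted by the map to density and current,
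$$\mathbf M\psi=(\rho,j)=\big(|\psi|^2,\ \operatorname{Im}\bar\psi\,d\psi\big).$$
(The phase in [1, 2] is twice ours.) The same formula applies to sections of a flat Hermitian line bundle $L$, which we write locally in parallel unit frames. On the projective space $\mathbb P\Gamma(L)$ of smooth sections, $\mathbf M$ is evaluated on representatives of unit $L^2$ norm.

### 1.1 Known results

Khesin, Misiołek and Modin [1, 2] proved that the Madelung transform is a Kähler map from $T^*\mathrm{Dens}(M)$, with the Sasaki–Fisher–Rao metric, to the nowhere vanishing wave functions, with the Fubini–Study metric. Earlier work includes von Renesse's symplectic submersion [3] and Fusca's theorem [4] that $\mathbf M$ is a momentum map. An extension of the Kähler framework to wave functions with zeros is proposed in [5].

The strongest result we know of is due to Khesin and Modin [6]. They extend the Kähler theorem for nowhere vanishing wave functions to non-simply-connected manifolds. For wave functions with *noncritical* zeros, meaning that $0$ is a regular value, they show that $\mathbf M$ is a symplectomorphism onto coadjoint orbits with Morse–Bott densities and circulations $\pm2\pi$. Noncriticality excludes nodal hypersurfaces, multiple vortices, and the instants at which vortices are created or reconnect. As noted in [6], the hydrodynamic description there breaks down at such instants.

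Deciding which pairs $(\rho,j)$ come from wave functions is the problem raised by Takabayasi and Wallstrom [7, 8]; see the review [9]. Antonelli, Marcati and Zheng [10] solved its $H^1$ version on the line. Schmelzer [11] proposed deriving quantization from a regularity postulate, in the case of simple zeros.

### 1.2 Definitions

A **state** is a smooth function $\rho\ge0$ with $\int\rho=1$, together with a smooth real one-form $j$, such that $\operatorname{supp}j\subset\operatorname{supp}\rho$ and
$$v=j/\rho\quad\text{is closed on}\quad\Omega=\{\rho>0\}.$$
Every $\mathbf M\psi$ with $\|\psi\|=1$ is a state. No quantization condition is assumed.

A function is **flat** at a point if its Taylor series there is zero. Let $F$ be the closed set where $\rho$ is flat, and put $U=M\setminus F$. Then $\Omega$ is dense in $U$. A state has **finite order** if $F=\emptyset$. Note that $\psi$ and $|\psi|^2$ are flat at the same points.

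On $\Omega$ put $D=\nabla+iv$ and define
$$R_{kl}=D^k\sqrt\rho\otimes\overline{D^l\sqrt\rho},\qquad E_k=\int_\Omega|D^k\sqrt\rho|^2 .$$
These are explicit expressions in $(\rho,j)$. For example, $R_{00}=\rho$, $R_{10}=\frac12d\rho+ij$, and $E_1=\int_\Omega(|d\sqrt\rho|^2+\rho|v|^2)$. For a wave function, the $R_{kl}$ are the derivatives of its density matrix on the diagonal, familiar from moment hierarchies in quantum hydrodynamics. A state is **regular** if $E_k<\infty$ for every $k$.

At a finite-order state, call a smooth variation $(\dot\rho,\dot j)$ **admissible** if there is a real function $\dot\theta\in C^\infty(\Omega)$ with
$$d\dot\theta=\frac{\dot j-\dot\rho\,v}{\rho},\qquad \rho\dot\theta\text{ extending smoothly to }M,\qquad\int\rho\dot\theta=0.\tag{1}$$
We show in Section 2 that $\dot\theta$ is unique, even if $\Omega$ is disconnected. Encode the variation by $w=\dot\rho/(2\rho)+i\dot\theta$, and set
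$$G=\int_\Omega\Big(\frac{\dot\rho_1\dot\rho_2}{4\rho}+\rho\,\dot\theta_1\dot\theta_2\Big),\qquad \omega=\frac12\int_\Omega(\dot\rho_1\dot\theta_2-\dot\rho_2\dot\theta_1).\tag{2}$$
Equivalently, $G+i\omega=\int_\Omega\bar w_1w_2\,\rho$. On $T^*\mathrm{Dens}(M)$ these are the Sasaki–Fisher–Rao metric and a constant multiple of the canonical symplectic form.

### 1.3 New results

**Theorem 1 (image and fibres).**

(a) A state is regular if and only if it equals $\mathbf M\psi$ on $U$, where $\psi$ is a smooth section of a flat Hermitian line bundle $L\to U$ and $|\nabla^k\psi|\to0$ at $\partial U$ for every $k$. The pair $(L,\psi)$ is unique up to isomorphism. We call the holonomy of $L$ the *holonomy of the state*.

(b) A state equals $\mathbf M\psi$ for some $\psi\in C^\infty(M,\mathbb C)$ if and only if it is regular and has trivial holonomy. The fibre of $\mathbf M$ through $\psi$ consists exactly of the functions $c\psi$, extended by zero, where $c:U\to S^1$ is locally constant.

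(c) For a regular state, $\oint_\gamma v\in2\pi\mathbb Z$ for every loop $\gamma\subset\Omega$ that is null-homologous in $U$.

In particular, if $H_1(M;\mathbb Z)=0$, a finite-order state comes from a smooth wave function exactly when all its energies $E_k$ are finite.

For a flat Hermitian line bundle $L\to M$, let $\mathcal H_L$ be the set of regular finite-order states with the holonomy of $L$. Let $\mathbb P_L\subset\mathbb P\Gamma(L)$ consist of the classes of nowhere flat sections. By Theorem 1, the tensors $R=(R_{kl})$ of a state in $\mathcal H_L$ extend smoothly to $M$. They therefore define a point of the Fréchet space
$$\mathcal E=\prod_{k,l\ge0}\Gamma\big((T^*M)^{\otimes(k+l)}\otimes\mathbb C\big).$$

**Theorem 2 (maximal Kähler correspondence).**

(a) There is a unique Fréchet manifold structure on $\mathcal H_L$ such that a map into $\mathcal H_L$ is smooth exactly when its composition with $R$ is smooth. The set $\mathbb P_L$ is open, and $\mathbf M:\mathbb P_L\to\mathcal H_L$ is a diffeomorphism.

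(b) Tangent vectors to $\mathcal H_L$ are determined by their components $(\dot\rho,\dot j)$, which are admissible. The forms (2) and the operator $w\mapsto iw$ define a Kähler structure on $\mathcal H_L$. With the Fubini–Study structure on $\mathbb P_L$, the map $\mathbf M$ is a Kähler isomorphism.

(c) The domain is maximal: $\mathbf M$ is not injective on any neighbourhood of any point outside $\mathbb P_L$.

(d) The complement has infinite codimension: every smooth finite-dimensional family of sections becomes a family of nowhere flat sections after adding one arbitrarily small section.

For trivial $L$, the open subset $\{\rho>0,\ v\text{ exact}\}$ of $\mathcal H_L$ is $T^*\mathrm{Dens}(M)$. Restricting Theorem 2 to this subset gives the main theorem of [1]. Corollary 7 below shows that the Madelung and Schrödinger equations are equivalent on all of $\mathcal H_L$.

Next consider the group $\mathrm{Diff}_0(M)\ltimes C^\infty(M,\mathbb R)$. Its coadjoint action, written as a right action, is
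$$(\rho,j)\mapsto|\det d\varphi|\,\big(\varphi^*\rho,\ \varphi^*j+(\varphi^*\rho)\,da\big).$$
It preserves the set of finite-order states. As usual, the tangent space to an orbit means the image of the Lie algebra. We will see that its elements are admissible and that $\omega$ is a constant multiple of the Kirillov–Kostant–Souriau form.

Call an orbit **Kähler** if, on its tangent spaces, $G$ is finite and $\omega=G(J\cdot,\cdot)$ for an endomorphism $J$ with $J^2=-1$. Put
$$\lambda=\frac{d\rho}{2\rho}+iv\quad\text{on }\Omega,$$
and extend $\lambda$ complex-linearly to complex vector fields.

**Theorem 3 (Kähler orbits).** Let $\mathcal O$ be the coadjoint orbit of a finite-order state, not assumed regular or quantized.

(a) $\mathcal O$ is Kähler if and only if both of the following hold.

- **(K1)** For every real vector field $X$ there is a real vector field $Y$ such that $\lambda(X+iY)$ extends smoothly to $M$.
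- **(K2)** For every $f\in C^\infty(M,\mathbb R)$ with $\int f\rho=0$ there is a real vector field $X$ such that $\operatorname{div}(\rho X)=f\rho$ and $\lambda(X)$ extends smoothly to $M$.

(b) A Kähler orbit lies in some $\mathcal H_L$, and its $J$ is the restriction of the complex structure of $\mathcal H_L$. In particular, $\oint_\gamma v\in2\pi\mathbb Z$ for every loop $\gamma\subset\Omega$ that is null-homologous in $M$.

(c) Suppose the state is $\mathbf M\psi$ for a section $\psi$ of a flat Hermitian line bundle, and that near each zero there are coordinates in which
$$\psi=e^h\,(x_1+ix_2)^m,\qquad h\text{ smooth and complex-valued},\quad m\in\{1,2,\dots\}.\tag{3}$$
Then $\mathcal O$ is Kähler. If $n\le3$, every Kähler orbit arises in this way. (For $n=1$ this means that there are no zeros.)

(d) In any dimension, suppose the Hessian of $\rho$ is nonzero at each zero of $\rho$. Then $\mathcal O$ is Kähler if and only if the state comes from a section of a flat Hermitian line bundle with noncritical zeros.

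The proof also shows that $\mathbf M$ maps every group orbit in $\mathbb P_L$ bijectively and symplectically onto a coadjoint orbit. On closed manifolds, the symplectomorphism of [6] thus extends from noncritical zeros to all zeros of finite order.

## 2. Three lemmas

**Lemma 4.** Let $\Psi,\Phi\in\mathbb C[[x_1,\dots,x_n]]$, and let a bar denote conjugation of coefficients.

(i) If $\Psi\ne0$ and $\Psi\,d\Phi=\Phi\,d\Psi$, then $\Phi=c\Psi$ for some $c\in\mathbb C$.

(ii) If $\bar\Psi\Psi=\bar\Phi\Phi$ and $\bar\Psi\,d\Psi=\bar\Phi\,d\Phi$, then $\Phi=c\Psi$ with $|c|=1$.

*Proof.* (i) Assume $\Phi\neq0$. Order monomials by degree and then lexicographically. Let $ax^\alpha$ and $bx^\beta$ be the least terms of $\Psi$ and $\Phi$. The coefficient of $x^{\alpha+\beta}$ in $x_s(\Psi\,\partial_s\Phi-\Phi\,\partial_s\Psi)$ is $ab(\beta_s-\alpha_s)$. Hence every nonzero solution $\Phi$ has least monomial $x^\alpha$. The solution $\Phi-(b/a)\Psi$ has no $x^\alpha$ term, so it is zero.

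(ii) The ring is an integral domain, so either both series vanish or neither does. In the second case, cancel $\bar\Psi\bar\Phi$ in
$$(\bar\Psi\Psi)(\bar\Phi\,d\Phi)=(\bar\Phi\Phi)(\bar\Psi\,d\Psi)$$
and apply (i). The first hypothesis then gives $|c|=1$. ∎

**Lemma 5.** Let $\psi,\phi$ be smooth functions, or sections of one flat line bundle, on an open set where $\psi$ is nowhere flat. If $\phi/\psi$ is locally constant on $\{\psi\ne0\}$, then $\phi=c\psi$ with $c$ locally constant on the whole open set. This applies in particular if $\mathbf M\phi=\mathbf M\psi$, and then $|c|=1$.

*Proof.* The identity $\psi\,d\phi=\phi\,d\psi$ holds on a dense set, hence everywhere. Lemma 4(i), applied to Taylor series, gives at each point $p$ a number $c(p)$ with $\partial^\alpha\phi(p)=c(p)\,\partial^\alpha\psi(p)$ for all $\alpha$.

Near any given point some $\partial^\alpha\psi$ has no zeros, so $c=\partial^\alpha\phi/\partial^\alpha\psi$ is smooth there. Differentiate $\partial^\alpha\phi=c\,\partial^\alpha\psi$ and compare with the same identity for $\alpha+e_s$. This gives $\partial_sc=0$.

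If $\mathbf M\phi=\mathbf M\psi=(\rho,j)$, then $|\phi|=|\psi|$, and $d\phi/\phi=(\frac12d\rho+ij)/\rho=d\psi/\psi$ where $\psi\ne0$. ∎

Lemma 5 gives the uniqueness in (1). If $\dot\theta$ and $\dot\theta'$ both satisfy (1), apply it with $\psi=\rho$ and $\phi=\rho(\dot\theta-\dot\theta')$. The difference $\dot\theta-\dot\theta'$ is then one constant, and the normalization makes it zero.

**Lemma 6.** Fix a state, a chart, and a coordinate direction $e_s$. For almost every line $\ell$ in this direction, the zeros of $\rho$ on $\ell\cap U$ are isolated. In particular, $U\setminus\Omega$ has measure zero.

*Proof.* Let $p\in\ell\cap U$ be a non-isolated zero. Then $\partial_s^k\rho(p)=0$ for all $k$. Choose $\gamma$ with $\partial^\gamma\rho(p)\ne0$ and with $|\gamma|-\gamma_s$ minimal. Then $\gamma_t\ge1$ for some $t\ne s$.

By minimality, $f=\partial^{\gamma-e_t}\rho$ satisfies $f(p)=\partial_sf(p)=0$, while $\partial_tf(p)\ne0$. So $p$ is a critical point of the projection of the hypersurface $\{f=0,\ df\ne0\}$ along $e_s$. There are countably many possible $f$, so Sard's theorem proves the first claim. The second follows from Fubini's theorem. ∎

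## 3. Proof of Theorem 1

On a ball in $\Omega$, write $v=d\theta$ and call $\psi=\sqrt\rho\,e^{i\theta}$ a *polar wave function*. It is unique up to a constant phase, and
$$\nabla^k\psi=e^{i\theta}D^k\sqrt\rho,\qquad R_{kl}=\nabla^k\psi\otimes\overline{\nabla^l\psi}.\tag{4}$$
A section as in (a) has bounded derivatives of each order, so its state is regular.

Conversely, assume that the state is regular. Let $Q$ be an open cube whose closure lies in a chart. On $Q\cap\Omega$, use polar wave functions to define
$$r_{\alpha\beta}=\partial^\alpha\psi\ \overline{\partial^\beta\psi}.$$
The constant phases cancel, so these functions are well defined. Extend them by zero to $Q$. Regularity, (4) and the Cauchy–Schwarz inequality give $r_{\alpha\beta}\in L^1(Q)$. On $Q\cap\Omega$ we have
$$\partial_sr_{\alpha\beta}=r_{\alpha+e_s,\beta}+r_{\alpha,\beta+e_s}.\tag{5}$$
The main point is that (5) acquires no singular term on the vacuum.

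**Step 1: limits are unique.** Let $p\in Q$. Consider sequences $x_m\to p$ in $Q\cap\Omega$ along which each $r_{\alpha\alpha}$ is bounded. We claim that $r_{\alpha\beta}(x_m)$ converges, that the limit is the same for all such sequences, and that it is zero if $p\in F$.

Choose a polar wave function $\psi_m$ near $x_m$. By a diagonal argument, every subsequence has a further subsequence along which $\partial^\alpha\psi_m(x_m)\to a_\alpha$ for all $\alpha$. Put $\Psi=\sum a_\alpha x^\alpha/\alpha!$. Differentiate the identities
$$\bar\psi_m\psi_m=\rho,\qquad\bar\psi_m\,d\psi_m=\tfrac12d\rho+ij$$
at $x_m$ and pass to the limit. Since $\rho$ and $j$ are smooth on $M$, we find that $\bar\Psi\Psi$ and $\bar\Psi\,d\Psi$ are the Taylor series of $\rho$ and $\frac12d\rho+ij$ at $p$.

By Lemma 4(ii), these Taylor series determine $\Psi$ up to a phase. They therefore determine every $a_\alpha\bar a_\beta$. If $p\in F$, then $\bar\Psi\Psi=0$, so $\Psi=0$. This proves the claim.

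**Step 2: (5) holds in distributions on $Q$.** Consider the segments $\ell$ crossing $Q$ in direction $e_s$. On almost every one, all the $r_{\alpha\beta}$ are integrable and the conclusion of Lemma 6 holds. Fix such an $\ell$. Write $r=r_{\alpha\beta}$, and let $g$ be the right side of (5).

On each interval of $\ell\cap\Omega$ we have $r'=g\in L^1$. So all the $r_{\alpha\beta}$ have finite one-sided limits at each zero of $\rho$ in $\ell\cap U$. By Step 1, the left and right limits agree. After redefining $r$ at these countably many zeros, $r$ is a primitive of $g$ on each component $I$ of $\ell\cap U$.

In particular, every $r_{\alpha\beta}$ is bounded on $I$ and has limits at its endpoints. An endpoint of $I$ that lies in $\ell$ belongs to $F$, so by Step 1 the limit there is zero.

Thus $\int_Ig=0$ whenever both endpoints of $I$ lie in $\ell$. Moreover $r=g=0$ on $F$. Summing over components gives
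$$r(b)-r(a)=\int_a^bg\qquad\text{for all }a<b\text{ in }\ell.$$
By Fubini's theorem, (5) holds in distributions on $Q$.

Iterating (5), all distributional derivatives of $r_{\alpha\beta}$ lie in $L^1(Q)$. By Sobolev embedding, $r_{\alpha\beta}$ has a smooth representative on $Q$, which we use from now on. It agrees with the original function on $Q\cap\Omega$. By Step 1 it vanishes on $Q\cap\partial U$, because $\partial U\subset F\cap\overline\Omega$.

**Step 3: local wave functions.** Let $p\in Q\cap U$. The identities
$$\partial^\gamma\rho=\sum_{\alpha\le\gamma}\binom\gamma\alpha r_{\alpha,\gamma-\alpha},\qquad|r_{\alpha\beta}|^2=r_{\alpha\alpha}r_{\beta\beta}$$
hold on $Q\cap\Omega$, hence at $p$. Since $\rho$ is not flat at $p$, some $b=r_{\alpha\alpha}$ is positive on a ball $O\subset Q\cap U$ about $p$. The one-form
$$\eta=b^{-1}\sum_s\operatorname{Im}(r_{\alpha+e_s,\alpha})\,dx_s$$
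is smooth on $O$. On the dense subset $O\cap\Omega$ it is locally $d\arg\partial^\alpha\psi$, so it is closed on $O$. Write $\eta=d\vartheta$ and define the smooth function
$$\psi_O=r_{0\alpha}\,b^{-1/2}e^{i\vartheta}.\tag{6}$$

Near a point of $O\cap\Omega$, a polar wave function satisfies $\partial^\alpha\psi=c\,b^{1/2}e^{i\vartheta}$ for a constant $c\in S^1$. Hence $\psi_O=\bar c\,\psi$ there. It follows that $\mathbf M\psi_O=(\rho,j)$ on $O\cap\Omega$, and by continuity on $O$.

**Step 4: gluing.** By Lemma 5, on overlaps we have $\psi_O=c_{OO'}\psi_{O'}$ with unique locally constant functions $c_{OO'}$ with values in $S^1$. They form a cocycle. It defines a flat Hermitian line bundle $L\to U$, and the $\psi_O$ define a section $\psi$. Note that (6) computes this cocycle from $(\rho,j)$.

By continuity, $|\partial^\alpha\psi|^2=r_{\alpha\alpha}$ on $Q\cap U$. So all derivatives of $\psi$ tend to zero at $\partial U$.

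If $(L',\psi')$ is another such pair, Lemma 5 gives unique local flat isometries taking $\psi$ to $\psi'$. By uniqueness they glue. This proves (a).

**Step 5: parts (b) and (c).** Suppose $u\in C^\infty(U)$ and all its derivatives tend to zero at $\partial U$. Then the extension of $u$ by zero is smooth. To see this, take $p\in\partial U$ and a nearby $x\in U$, and let $q$ be the point of $[p,x]\cap F$ nearest to $x$. Then
$$|u(x)|\le|x-p|\sup_{(q,x]}|du|=o(|x-p|).$$
So the extension has derivative zero at $p$. The same argument applies to each derivative of $u$.

If a regular state has trivial holonomy, the section in (a) is a function on $U$ and extends smoothly by zero. Its image under $\mathbf M$ is $(\rho,j)$ on $\overline U=\operatorname{supp}\rho$ by continuity. Outside this set both sides vanish.

Conversely, any $\psi\in C^\infty(M,\mathbb C)$ is flat on $F$, so it provides the pair in (a) with $L$ trivial. By Lemma 5, every element of its fibre has the form $c\psi$ on $U$ and vanishes on $F$. Every such function is smooth by the extension argument, and it has the same image. This proves (b).

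Finally, the unit section $\sigma=\psi/|\psi|$ over $\Omega$ satisfies $\nabla\sigma=iv\,\sigma$. The holonomy along a loop $\gamma\subset\Omega$ is therefore $\exp(-i\oint_\gamma v)$. Holonomy factors through $H_1(U;\mathbb Z)$, which proves (c). ∎

## 4. Proof of Theorem 2

**(a)** By Theorem 1 and Lemma 5, $\mathbf M:\mathbb P_L\to\mathcal H_L$ is a bijection. By (4), $\iota=R\circ\mathbf M$ is given by the smooth formula
$$\iota[\psi]=\|\psi\|^{-2}\big(\nabla^k\psi\otimes\overline{\nabla^l\psi}\big)_{k,l}.$$
We construct smooth local left inverses of $\iota$, defined on open subsets of $\mathcal E$.

Fix a nowhere flat $\psi_0$ of unit norm. By compactness there is $k$ such that $q=\sum_{l\le k}|\nabla^l\psi_0|^2$ is positive everywhere. This is an open condition on $\psi_0$, so $\mathbb P_L$ is open. Define a linear differential operator $P:\Gamma(L)\to C^\infty(M,\mathbb C)$ by
$$P\psi=q^{-1}\sum_{l\le k}\langle\nabla^l\psi_0,\nabla^l\psi\rangle,$$
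where the pointwise products are linear in the second slot. Then $P\psi_0=1$.

For $\psi$ of unit norm, put $\phi=P\psi$ and
$$A=\bar\phi\,\psi,\qquad B=|\phi|^2,\qquad C=\operatorname{Im}\bar\phi\,d\phi .$$
Each is obtained by contracting finitely many components of $\iota[\psi]$ with fixed smooth tensors, and then taking the real part for $B$ and the imaginary part for $C$. So $A,B,C$ extend to continuous real-linear maps on $\mathcal E$. Their values are sections of $L$, real functions and real one-forms, respectively. At $\iota[\psi_0]$ they equal $\psi_0$, $1$ and $0$.

Choose smooth loops $\gamma_1,\dots,\gamma_N$ generating $H_1(M;\mathbb Z)$. The conditions
$$A\not\equiv0,\qquad B>0,\qquad\Big|\oint_{\gamma_s}C/B\Big|<\pi\quad(1\le s\le N)$$
define an open neighbourhood $W$ of $\iota[\psi_0]$ in $\mathcal E$. Let $\Theta=\Delta^{-1}\operatorname{div}$. This is a continuous linear map from one-forms to functions, and $\Theta(df)-f$ is constant. Define the smooth map
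$$\Lambda:W\to\mathbb P\Gamma(L),\qquad\Lambda=\big[A\,B^{-1/2}e^{i\Theta(C/B)}\big].$$

Suppose $\iota[\psi]\in W$. Then $\phi$ has no zeros, and $C/B=\operatorname{Im}(d\phi/\phi)$ is closed with periods in $2\pi\mathbb Z$. These periods vanish by the definition of $W$. Hence $\phi=c\,B^{1/2}e^{i\Theta(C/B)}$ for a constant $c\in S^1$, and
$$\Lambda(\iota[\psi])=[\bar c\,\psi]=[\psi].$$

Consequently $\iota$ is a homeomorphism onto its image, and a map $f$ into $\mathbb P_L$ is smooth exactly when $\iota\circ f$ is smooth. The charts of $\mathbb P_L$ therefore give $\mathcal H_L$ a manifold structure with the stated property, and $\mathbf M$ is a diffeomorphism. The identity map between any two such structures is smooth, which proves uniqueness.

**(b)** For $\|\psi\|=1$, the tangent space at $[\psi]$ is $\{\dot\psi:\int\bar\psi\dot\psi=0\}$. Its complex structure is multiplication by $i$, and the Fubini–Study Hermitian form is $\int\overline{\dot\psi_1}\,\dot\psi_2$.

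Differentiating $\rho=|\psi|^2$ and $v=\operatorname{Im}(d\psi/\psi)$ on $\Omega$ gives
$$\frac{\dot\rho}{2\rho}=\operatorname{Re}\frac{\dot\psi}\psi,\qquad\frac{\dot j-\dot\rho\,v}\rho=d\operatorname{Im}\frac{\dot\psi}\psi .$$
Moreover, $\rho\operatorname{Im}(\dot\psi/\psi)=\operatorname{Im}\bar\psi\dot\psi$ is smooth on $M$ and has integral zero. So the variation is admissible, with $w=\dot\psi/\psi$.

Since $\dot\theta$ is unique and $\Omega$ is dense, $(\dot\rho,\dot j)$ determines $\dot\psi$. By Lemma 6, $\Omega$ has full measure, so
$$G+i\omega=\int_\Omega\bar w_1w_2\,\rho=\int_M\overline{\dot\psi_1}\,\dot\psi_2 .$$
Multiplying $\dot\psi$ by $i$ multiplies $w$ by $i$. Thus the diffeomorphism $\mathbf M$ identifies the three hydrodynamic tensors with the Fubini–Study metric, symplectic form and complex structure.

**(c)** Let $\psi\ne0$ be flat at $p$. In coordinates centred at $p$, take a cutoff $\chi$ equal to $1$ near $0$, and put $\chi_\varepsilon(x)=\chi(x/\varepsilon)$. Flatness gives $\chi_\varepsilon\psi\to0$ in $C^\infty$. Choose a nonzero section $b$ supported in the interior of $\{\chi_\varepsilon=1\}$, and set
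$$\psi_\tau=(1-\chi_\varepsilon)\psi+\delta e^{i\tau}b,\qquad\tau\in\mathbb R/2\pi\mathbb Z.$$
For small $\varepsilon$, and then small $\delta>0$, the classes $[\psi_\tau]$ are distinct and lie in any prescribed neighbourhood of $[\psi]$. The two summands have disjoint supports, so $\mathbf M[\psi_\tau]$ is independent of $\tau$.

**(d)** Let $(\psi_y)_{y\in Y}$ be the family. Choose $k$ such that the bundle of $k$-jets of $L$ has real rank greater than $n+\dim Y$. By compactness of $M$, some finite-dimensional subspace $K\subset\Gamma(L)$ surjects onto the $k$-jets at every point. Then
$$\{(y,x,\phi)\in Y\times M\times K:\ \text{the $k$-jet of }\psi_y+\phi\text{ vanishes at }x\}$$
is a manifold of dimension less than $\dim_{\mathbb R}K$. Its projection to $K$ has measure zero. Any $\phi$ outside this projection has the required property. ∎

### Dynamics

For smooth real functions $V$ and $f$, consider the Schrödinger equation
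$$i\partial_t\psi=-\tfrac12\Delta\psi+\big(V+f(|\psi|^2)\big)\psi\tag{7}$$
and the Madelung equations, imposed only where $\rho>0$:
$$\partial_t\rho+\operatorname{div}j=0,\qquad\partial_tv+d\Big(\frac{|v|^2}2+V+f(\rho)-\frac{\Delta\sqrt\rho}{2\sqrt\rho}\Big)=0.\tag{8}$$

**Corollary 7.** A smooth curve in $\mathcal H_L$ solves (8) if and only if it is the image under $\mathbf M$ of a smooth solution of (7). If $f=0$, then for a residual set of initial states the solution exists in $\mathcal H_L$ for all time.

*Proof.* By Theorem 2(a), the curve lifts to a smooth curve $\psi(t)$ of unit norm. Put
$$\eta=\partial_t\psi-\tfrac i2\Delta\psi+i\big(V+f(\rho)\big)\psi.$$
On $\Omega$ we have $\Delta\psi/\psi=\Delta\sqrt\rho/\sqrt\rho-|v|^2+i(\operatorname{div}j)/\rho$. So (8) says exactly that $\operatorname{Re}(\eta/\psi)=0$ and $d\operatorname{Im}(\eta/\psi)=0$.

By Lemma 5, this is equivalent to $\eta=ic(t)\psi$ with $c(t)$ real. Here $c=\operatorname{Im}\int\bar\psi\eta$ is smooth, and $e^{-i\int c\,dt}\psi$ solves (7). The converse is the case $\eta=0$.

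For $f=0$, the Schrödinger group $S_t$ acts by automorphisms of $\Gamma(L)$. Given $T$, choose a finite-dimensional $K$ such that $S_tK$ surjects onto the $1$-jets at every point, for all $|t|\le T+1$. The $1$-jet bundle has real rank $2(n+1)>n+1$. By the argument for (d), the set of $\psi$ such that $S_t\psi$ has nowhere vanishing $1$-jet for $|t|\le T$ is dense. It is also open. Now intersect over $T\in\mathbb N$. ∎

## 5. Proof of Theorem 3

In this section, a function on the dense set $\Omega$ is called *smooth on $M$* if it extends smoothly to $M$.

### 5.1 Tangent spaces

A Lie algebra element $(X,a)$ produces the variation
$$\dot\rho=\operatorname{div}(\rho X),\qquad\dot j=\mathcal L_Xj+(\operatorname{div}X)j+\rho\,da.$$
Since $dv=0$, it is admissible, with $\dot\theta=v(X)+a-c$ for a real constant $c$. Thus
$$w=\lambda(X)+\tfrac12\operatorname{div}X+i(a-c).\tag{9}$$

For two such variations, $dv=0$ gives the following identity on $\Omega$:
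$$\dot\rho_1\dot\theta_2-\dot\rho_2\dot\theta_1=\operatorname{div}\big(\rho\dot\theta_2X_1-\rho\dot\theta_1X_2\big)-j([X_1,X_2])-\rho\,(X_1a_2-X_2a_1).$$
The vector field under the divergence is smooth on $M$, and $\Omega$ has full measure. Hence
$$-2\omega=\int\big(j([X_1,X_2])+\rho\,(X_1a_2-X_2a_1)\big),$$
which is the Kirillov–Kostant–Souriau form.

The group also acts on $\mathbb P_L$, by $\psi\mapsto e^{ia}|\det d\varphi|^{1/2}\varphi^*\psi$, as in [4]. Here $\varphi^*L$ is identified with $L$ by a flat isometry. Such an isometry exists because $\varphi$ is isotopic to the identity, and it is unique up to a constant. The map $\mathbf M$ is equivariant. By Theorem 2, it therefore maps each orbit in $\mathbb P_L$ bijectively and symplectically onto a coadjoint orbit.

The forms (2) are invariant under the group, because $w$ transforms as a function and $\rho\mu$ as a measure. So it suffices to test the Kähler condition at one point of an orbit.

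### 5.2 Condition (K1) implies regularity

Let $\mathcal D$ be the $C^\infty(M,\mathbb C)$-module of complex vector fields $Z$ for which $\lambda(Z)$ is smooth on $M$. Polar wave functions satisfy $Z\psi=\lambda(Z)\psi$. Condition (K1) says that every real vector field is $\frac12(Z+\bar Z)$ for some $Z\in\mathcal D$.

For a linear differential operator $P$ on $M$ with smooth complex coefficients, the function $\bar\psi\,P\psi$ is well defined on $\Omega$. We show by induction on the order of $P$ that it is smooth on $M$. For order zero it is a smooth multiple of $\rho$.

Assume the claim for order at most $k$, and let $P$ have order at most $k$. For $Z\in\mathcal D$ and $g=\lambda(Z)$ we have
$$\bar\psi\,ZP\psi=\bar\psi\,\big(P\circ g+[Z,P]\big)\psi,\qquad\bar\psi\,\bar ZP\psi=\bar Z(\bar\psi\,P\psi)-\bar g\,\bar\psi\,P\psi .$$
Both right sides are smooth on $M$ by the induction hypothesis. By (K1), $\bar\psi\,XP\psi$ is then smooth on $M$ for every real $X$. Every operator of order $k+1$ is a finite sum of such operators $XP$ and an operator of order at most $k$. This completes the induction.

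In particular, all the $r_{\alpha0}$ extend smoothly in each chart. By (5) and induction on $|\beta|$, so do all the $r_{\alpha\beta}$. Since $M$ is compact, every $E_k$ is finite.

### 5.3 Parts (a) and (b)

Let $T$ be the real vector space of the functions (9). Suppose $\mathcal O$ is Kähler. For $w,w'\in T$, with inner products in $L^2(\rho\mu)$,
$$\operatorname{Re}\langle Jw,w'\rangle=\omega(w,w')=\operatorname{Re}\langle iw,w'\rangle .$$
So $iw-Jw$ is real-orthogonal to $T$, and
$$\|w\|^2=\|Jw\|^2+\|iw-Jw\|^2.$$
Applying this to $Jw$ and using $J^2=-1$ gives $\|Jw\|\ge\|w\|$. Hence $Jw=iw$, and $T$ is a complex vector space.

Now $T$ consists of the elements of
$$\widehat T=T+\mathbb C=\big\{\lambda(X)+\tfrac12\operatorname{div}X+ia+c:\ X\text{ and }a\text{ real},\ c\in\mathbb R\big\}$$
that have mean zero with respect to $\rho\mu$. So $T$ is complex if and only if $\widehat T$ is.

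Suppose $\widehat T$ is complex. It contains $iC^\infty(M,\mathbb R)$, so it contains $C^\infty(M,\mathbb C)$. Given $f$ as in (K2), write
$$\tfrac12f=\lambda(X)+\tfrac12\operatorname{div}X+ia+c.$$
Then $\lambda(X)$ is smooth on $M$. Taking real parts gives $f\rho=\operatorname{div}(\rho X)+2c\rho$, and integrating gives $c=0$. So (K2) holds.

Conversely, (K2) implies $C^\infty(M,\mathbb C)\subset\widehat T$. Indeed, for the field $X$ in (K2), the choice $a=-v(X)$, $c=0$ gives the element $\frac12f$.

Under (K2), therefore, $\widehat T=\{\lambda(X):X\text{ real}\}+C^\infty(M,\mathbb C)$. This space is complex exactly when for each $X$ there is $Y$ such that $i\lambda(X)-\lambda(Y)=i\lambda(X+iY)$ is smooth on $M$. That is (K1).

We have shown that a Kähler orbit satisfies (K1) and (K2). Conversely, these conditions make $T$ complex. By Section 5.2 they make the state regular, so $G$ is finite, and $J=i$ has the required properties. This proves (a).

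By Section 5.2 and Theorem 1, the state of a Kähler orbit lies in some $\mathcal H_L$. By Section 5.1, so does the whole orbit. We have shown that $Jw=iw$, and Theorem 1(c) gives the quantization. This proves (b).

### 5.4 Sufficiency in (c)

Assume (3), and put $z=x_1+ix_2$. Then $\lambda=dh+m\,dz/z$. This form takes smooth values on
$$\partial_1+i\partial_2,\qquad\partial_2-i\partial_1,\qquad\partial_3,\ \dots,\ \partial_n,$$
whose real parts form a frame. Away from the zeros, $\lambda$ itself is smooth. A partition of unity gives (K1).

For (K2), note that the zero set $\Sigma$ is empty or a closed submanifold of codimension two. So $\Omega$ is connected. Cover $\Sigma$ by finitely many charts of type (3), each a product of a disc about $z=0$ and a ball in $y=(x_3,\dots,x_n)$. Choose functions $f_\nu$ compactly supported in these charts, with $\sum f_\nu=f$ near $\Sigma$.

In one chart write $\rho\mu=|z|^{2m}q\,dx$ with $q>0$ smooth. Put $\Xi=x_1\partial_1+x_2\partial_2$ and
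$$u(z,y)=\int_0^1\tau^{2m+1}(qf_\nu)(\tau z,y)\,d\tau .$$
Then $\Xi u+(2m+2)u=qf_\nu$. Let $\chi(z)$ be a cutoff, compactly supported in the disc and equal to $1$ near $0$. The field $X_\nu=\chi uq^{-1}\Xi$ has compact support in the chart, and $\operatorname{div}(\rho X_\nu)=f_\nu\rho$ near $\Sigma$. Also $\lambda(X_\nu)$ is smooth on $M$, because $\lambda(\Xi)=\Xi h+m$.

The remainder $f\rho-\sum\operatorname{div}(\rho X_\nu)$ has integral zero and compact support in the connected manifold $\Omega$. By de Rham's theorem with compact supports, it equals $\operatorname{div}X_0$ for a field $X_0$ compactly supported in $\Omega$. Then $X=X_0/\rho+\sum X_\nu$ satisfies (K2).

### 5.5 Necessity in (c)

Let $\mathcal O$ be Kähler. By (b), the state is $\mathbf M\psi$ for a smooth nowhere flat section $\psi$. For $Z\in\mathcal D$, the equation $Z\psi=\lambda(Z)\psi$ holds on all of $M$ by continuity.

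Let $p$ be a zero of $\psi$, and put $\mathcal D_p=\{Z(p):Z\in\mathcal D\}$. By (K1), $\mathcal D_p+\overline{\mathcal D_p}=T_pM\otimes\mathbb C$. On the other hand, $\mathcal D_p$ is a proper subspace. Otherwise $\lambda$ would be smooth near $p$, and the linear equation $d\psi=\lambda\psi$ would force $\psi\equiv0$ near $p$. Hence
$$n/2\le\dim_{\mathbb C}\mathcal D_p\le n-1.$$
For $n=1$ this is impossible, so there are no zeros.

Let $n=2$. Some $Z\in\mathcal D$ has $Z$ and $\bar Z$ independent near $p$. By the existence of isothermal coordinates, $Z$ is a nonvanishing multiple of $\partial_{\bar z}$ for a complex coordinate $z$ centred at $p$. So $\partial_{\bar z}\psi=g\psi$ with $g$ smooth. Solve $\partial_{\bar z}h_1=g$ locally. Then $e^{-h_1}\psi$ is holomorphic, vanishes at $p$, and is not identically zero. This gives (3).

Let $n=3$. Then $\dim\mathcal D_p=2$, and $\mathcal D_p\cap\overline{\mathcal D_p}$ is spanned by a real vector $e\neq0$. Choose $Z\in\mathcal D$ with $Z(p)=ie$. By (K1), choose $Z_1,Z_2,Z_3\in\mathcal D$ whose real parts form a frame near $p$. Write $\operatorname{Re}Z=\sum c_s\operatorname{Re}Z_s$ there, so that $c_s(p)=0$. The field
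$$X=-i\Big(Z-\sum c_sZ_s\Big)$$
is real, satisfies $X(p)=e$, and has $\lambda(X)$ smooth near $p$.

Choose coordinates $(y_1,y_2,t)$ centred at $p$ with $X=\partial_t$. Integrating $\partial_t\psi=\lambda(X)\psi$ gives $\psi(y,t)=e^{h_0(y,t)}\psi(y,0)$ with $h_0$ smooth.

Next take $Z'\in\mathcal D$ with $Z'(p)\notin\mathbb Ce$. Subtract its $\partial_t$ component and restrict to $t=0$. The resulting planar field is independent of its conjugate at $p$, and it maps $\psi(\cdot,0)$ to a smooth multiple of itself. The argument for $n=2$ applies to $\psi(\cdot,0)$, and (3) follows.

### 5.6 Part (d)

A section with noncritical zeros equals $x_1+ix_2$ in suitable coordinates near each zero. Its orbit is Kähler by (c).

Conversely, let the orbit be Kähler, with state $\mathbf M\psi$, and let $\psi(p)=0$. For $X,Y$ as in (K1) we have $d\psi_p(X)+i\,d\psi_p(Y)=0$. So the image of the real-linear map $d\psi_p$ is invariant under multiplication by $i$. The image is nonzero, since $\operatorname{Hess}_p\rho(X,X)=2|d\psi_p(X)|^2$. Hence $d\psi_p$ is onto. ∎

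## 6. Sharpness of the hypotheses

In the first three examples $M=S^2\subset\mathbb R^3$, $r=\sqrt{x^2+y^2}$, and $\varphi$ is the longitude. Densities are written up to normalization, and $\kappa\notin\mathbb Z$.

1. **Finitely many energies do not suffice.** Take $\rho=r^{2m}$ and $v=\kappa\,d\varphi$, with $m\ge1$. Then $|D^k\sqrt\rho|=O(r^{m-k})$, so $E_0,\dots,E_m$ are finite. The circulation is not quantized.

2. **Flat zeros can carry any circulation.** The state $\rho=e^{-1/r^2}$, $v=\kappa\,d\varphi$ is regular and has nontrivial holonomy.

3. **Quantization does not replace regularity.** Take $\rho=r^2$ and $v=d\varphi+d\log r$. The current is smooth, the zeros of $\rho$ are nondegenerate, and the circulations are $\pm2\pi$. The only candidate wave function, up to a constant, is $(x+iy)\,r^{i}$, which is not $C^1$.

4. **Holonomy contains more information than circulation.** On $\mathbb R/2\pi\mathbb Z$, the state $\rho=\sin^2(x/2)$, $j=0$ is regular and has finite order, and $\Omega$ is an interval. Its holonomy is $-1$, so it does not come from a smooth function.

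5. **The topology of $\mathcal H_L$ cannot be defined by $(\rho,j)$ alone.** Let $\psi$ be a real, nowhere flat function that changes sign, and put $\psi_\varepsilon=\sqrt{\psi^2+\varepsilon}$. Then $\mathbf M[\psi_\varepsilon]\to\mathbf M[\psi]$ in $C^\infty$. However, $\psi_\varepsilon\to|\psi|$ in $L^2$, and $|\psi|$ is at positive Fubini–Study distance from $\psi$.

## References

1. B. Khesin, G. Misiołek, K. Modin, *Geometric hydrodynamics via Madelung transform*, Proc. Natl. Acad. Sci. USA 115 (2018); arXiv:1711.00321.
2. B. Khesin, G. Misiołek, K. Modin, *Geometry of the Madelung transform*, Arch. Ration. Mech. Anal. 234 (2019); arXiv:1807.07172.
3. M.-K. von Renesse, *An optimal transport view of Schrödinger's equation*, Canad. Math. Bull. 55 (2012).
4. D. Fusca, *The Madelung transform as a momentum map*, J. Geom. Mech. 9 (2017); arXiv:1512.04611.
5. B. Khesin, G. Misiołek, K. Modin, *Information geometry of diffeomorphism groups*, arXiv:2411.03265.
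6. B. Khesin, K. Modin, *Madelung hydrodynamics and Poisson geometry of wave functions*, arXiv:2607.01024 (2026).
7. T. Takabayasi, *On the formulation of quantum mechanics associated with classical pictures*, Progr. Theoret. Phys. 8 (1952).
8. T. C. Wallstrom, *Inequivalence between the Schrödinger equation and the Madelung hydrodynamic equations*, Phys. Rev. A 49 (1994).
9. M. Reddiger, B. Poirier, *Towards a mathematical theory of the Madelung equations*, arXiv:2207.11367.
10. P. Antonelli, P. Marcati, H. Zheng, *Genuine hydrodynamic analysis to the 1-D QHD system: existence, dispersion and stability*, arXiv:1910.08104.
11. I. Schmelzer, *An answer to the Wallstrom objection against Nelsonian stochastics*, arXiv:1101.5774.
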